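\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pat}{pat}
\newcommand{\Xc}{X_{\mathrm{cr}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[The universal minimal space for full groups]{The universal minimal space for full groups of homeomorphisms of zero-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an arbitrary zero-dimensional compact Hausdorff space and let $G$ be $\Homeo(X)$ or any full subgroup of it. Assuming that the action has comparison, we prove a dichotomy. Either the universal minimal space $M(G)$ is the product of the spaces of maximal chains on the locally closed minimal subsets of $X$, or some clopen partition has infinite Ramsey degree. Four explicit conditions decide which case occurs, and their necessity does not require comparison. In particular, for infinite $X$ with comparison, $M(G)$ is the space of maximal chains on $X$ if and only if the action is minimal and its group of coinvariants is a rational vector space. Glasner and Gutman had computed $M(\Homeo(X))$ for h-homogeneous $X$. We exhibit a space which is not h-homogeneous and satisfies their conclusion, and a space on which $\Homeo(X)$ acts minimally and the conclusion fails.
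\end{abstract}

\maketitle

\section{Introduction}

Every topological group $G$ has a universal minimal space $M(G)$ (\cite{E69}). Since Pestov's paper \cite{P98} this space has been identified for many large groups. Glasner and Weiss found that it is the space of linear orders for the infinite symmetric group (\cite{GW02}), and Uspenskij's space of maximal chains $\Phi(X)$ (\cite{U00}) for the homeomorphism group of the Cantor set $X$ (\cite{GW03}). Kechris, Pestov and Todor\v{c}evi\'c \cite{KPT} placed such results in the framework of structural Ramsey theory.

Glasner and Gutman \cite{GG} proved that $M(\Homeo(X))=\Phi(X)$ whenever the zero-dimensional compact space $X$ is h-homogeneous, that is, homeomorphic to each of its non-empty clopen subsets (see also \cite{B11}). Two kinds of extension are known. Barto\v{s}ov\'a \cite{B12} treated Boolean algebras with a chain of ideals, among them $P(\omega_1)/\mathrm{fin}$. Very recently Hubi\v{c}ka, Kone\v{c}n\'y, Soki\'c and Todor\v{c}evi\'c \cite{HKST} proved the dual Ramsey theorem for equipartitions and refuted its dyadic form. Melleray \cite{M26} deduced that $M(G)=\Phi(X)$ for the group of homeomorphisms of the Cantor set which preserve a generic finite tuple of rational-valued probability measures.

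In this paper we assume nothing about homogeneity, minimality, metrizability or invariant measures. We attach to every full group a minimal space $\Psi$ built from maximal chains, and we determine, for actions with comparison, exactly when $M(G)=\Psi$. The main combinatorial input is the Hales--Jewett theorem with prescribed density of \cite{HKST}.

\subsection{Full groups, strata and types}

Throughout, $X$ is a non-empty zero-dimensional compact Hausdorff space and $G\le\Homeo(X)$ is a \textbf{full} group: it contains every homeomorphism that agrees near each point with an element of $G$. We give $G$ the compact-open topology. The basic example is $G=\Homeo(X)$.

An orbit of $G$ is either discrete or \textbf{crowded} (without isolated points). Let $\Xc$ be the union of the crowded orbits. A \textbf{stratum} is a non-empty locally closed invariant set in which every orbit is dense. A stratum $Y$ is \textbf{minimal for} a clopen set $A$ if $Y\cap A$ is non-empty and compact.

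The \textbf{type monoid} $T$ is the commutative monoid generated by symbols $[A]$, for $A\subset X$ clopen, subject to $[\emptyset]=0$, $[A\sqcup B]=[A]+[B]$ and $[gA]=[A]$. We write $a\le b$ if $a+c=b$ for some $c$. The \textbf{support} of $a=\sum[A_i]$ is the invariant open set $\supp a=\bigcup GA_i$. For an invariant open set $U$ let $T(U)=\{a:\supp a\subset U\}$, and let $K(U)$ be the Grothendieck group of $T(U)$. This is the group of coinvariants of $C_c(U,\Z)$. Homomorphisms from $K(U)$ to an abelian group are the invariant finitely additive measures on the compact open subsets of $U$.

The action has \textbf{comparison} if $(n+1)a\le nb$ implies $a\le b$ for all $n\geq1$ and all $a,b$ with supports in $\Xc$. Here are some examples.
\begin{enumerate}
\item If $X$ is infinite and h-homogeneous and $G=\Homeo(X)$, then $T$ has one non-zero element. So comparison holds and $K(X)=0$.
\item Suppose that each clopen subset of $X$ is homeomorphic to the sum of two copies of itself, as in $\beta\kappa\setminus\kappa$, and $G=\Homeo(X)$. Then $2a=a$ in $T$, so comparison holds and all $K(U)$ vanish.
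\item The Higman--Thompson group $V_d$ is a full group on the Cantor set, with $K(X)=\Z/(d-1)$.
\item The full group generated by a minimal Cantor action of a countable amenable group has comparison (\cite{GL}). For non-amenable groups this can fail (\cite{BP}).
\end{enumerate}

\subsection{The universal minimal space and Ramsey degrees}

A $G$-space is a non-empty compact Hausdorff space with a continuous action of $G$. It is minimal if all its orbits are dense. The space $M(G)$ is the minimal $G$-space that admits a $G$-map into every $G$-space. It is unique up to isomorphism, and all its endomorphisms are automorphisms (\cite{E69,U00}).

Let $\alpha$ be a finite ordered clopen partition of $X$. The elements of $G\alpha$ are the \textbf{copies} of $\alpha$. The \textbf{Ramsey degree} $d(\alpha)\le\infty$ is the least $t$ such that, for every finite coloring of $G\alpha$ and every finite $F\subset G\alpha$, some translate $gF$ receives at most $t$ colors. For metrizable $X$, Zucker's theorem \cite{Z16}, applied to the closure of $G$, says that $M(G)$ is metrizable if and only if all Ramsey degrees are finite.

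\subsection{Spaces of maximal chains}

For compact $C$, let $\Phi(C)$ be the space of maximal chains of non-empty closed subsets of $C$, with the Vietoris topology. A maximal chain traces a maximal chain on every non-empty clopen subset. For a stratum $Y$ we can therefore put $\Phi(Y)=\varprojlim\Phi(C)$, where $C$ runs over the non-empty compact open subsets of $Y$. If $Y$ is discrete, this is the space of linear orders on $Y$. Define the $G$-space
\[
\Psi=\prod_{Y\text{ a stratum}}\Phi(Y).
\]
If $(X,G)$ is minimal, then $\Psi=\Phi(X)$. Similar products of spaces of linear orders occur in \cite{Gh}, for scattered spaces and the topology of pointwise convergence.

\subsection{The main result}

Consider the following conditions. In the last two, $U$ ranges over the invariant open sets contained in $\Xc$.
\begin{itemize}
\item[(C1)] For disjoint clopen sets $A,B$, only finitely many strata are minimal for both $A$ and $B$.
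\item[(C2)] Every discrete orbit has at most one accumulation point in $X$.
\item[(C3)] $K(U)$ is a $\Q$-vector space, i.e.\ divisible and torsion-free.
\item[(C4)] If $A$ is clopen, $g\in G$ and $gA\triangle A\subset U$, then $gA\setminus A$ and $A\setminus gA$ have the same class in $K(U)$.
\end{itemize}

\begin{thm}\label{main}
Let $G$ be a full group of homeomorphisms of a zero-dimensional compact Hausdorff space $X$. Each of the following statements implies the next.
\begin{enumerate}
\item[(i)] $M(G)\cong\Psi$.
\item[(ii)] Every clopen partition of $X$ has finite Ramsey degree.
\item[(iii)] Conditions \textup{(C1)--(C4)} hold.
\end{enumerate}
If the action has comparison, the three statements are equivalent.
\end{thm}

\begin{cor}\label{chains}
Let $X$ be infinite. If $M(G)\cong\Phi(X)$, then $(X,G)$ is minimal and $K(X)$ is a $\Q$-vector space. The converse holds for actions with comparison. In particular $M(G)\cong\Phi(X)$ whenever $(X,G)$ is minimal and $T$ is uniquely divisible.
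\end{cor}

The theorem of \cite{GG} is the case in which $T$ has a single non-zero element. The next two results concern the whole group $\Homeo(X)$ and carry no comparison hypothesis.

\begin{cor}\label{metric}
Let $X$ be metrizable. Then $M(\Homeo(X))$ is metrizable if and only if the set of isolated points of $X$ has at most one accumulation point, and in that case it is isomorphic to $\Psi$.
\end{cor}

\begin{thm}\label{examples}
There are zero-dimensional compact Hausdorff spaces $X_1$ and $X_2$, neither of them h-homogeneous, such that $\Homeo(X_i)$ acts minimally on $X_i$ and preserves a probability measure, while
\[
M(\Homeo(X_1))\cong\Phi(X_1),\qquad M(\Homeo(X_2))\not\cong\Phi(X_2).
\]
\end{thm}

One point is left open. We do not know whether (iii) implies (i) without comparison, nor whether (i) implies comparison.

\section{Preliminaries}

\subsection{Clopen partitions}

We write $[k]=\{1,\dots,k\}$ for an integer $k$, and also regard a partition $\alpha=(A_1,\dots,A_k)$ as a map $X\to[k]$. The parts of a copy $\alpha'$ are denoted $A_i'$. The stabilizers $G_\alpha$ are open and form a base at the identity of $G$. The group acts on colorings of $G\alpha$ by $(gf)(\alpha')=f(g^{-1}\alpha')$.

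If $C$ is clopen and $gC\cap C=\emptyset$, then $G$ contains the \textbf{swap} that equals $g$ on $C$, $g^{-1}$ on $gC$, and the identity elsewhere.

\begin{lem}\label{swap}
Let $S\subset X$ be finite and let $\pi:S\to X$ be injective with $\pi s\in Gs$ for all $s$. Then $\pi$ extends to an element of $G$ which is the identity outside any prescribed neighborhood of $S\cup\pi S$.
\end{lem}

\begin{proof}
Extend $\pi$ to an orbit-preserving permutation of $S\cup\pi S$. Write it as a product of transpositions within orbits, and realize each transposition by a swap of small neighborhoods.
\end{proof}

The lemma also applies to $G_\alpha$. This is a full group, and its orbits are the traces of the $G$-orbits on the parts of $\alpha$.

\begin{lem}\label{degree}
Let $\varphi$ be a continuous $G_\alpha$-invariant map from a minimal $G$-space $Z$ to a Hausdorff space. If $d(\alpha)<\infty$, then $\varphi$ takes at most $d(\alpha)$ values.
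\end{lem}

\begin{proof}
Let $O_1,\dots,O_t$ be disjoint open sets meeting $\varphi(Z)$, and fix $z\in Z$. Give $g\alpha$ the color $i$ if $\varphi(g^{-1}z)\in O_i$, and the color $1$ if there is no such $i$. By minimality there is a finite $S\subset G$ with $S\varphi^{-1}(O_i)=Z$ for all $i$. Every translate of $S\alpha$ then receives all $t$ colors.
\end{proof}

\subsection{Strata and types}

If $Y$ is a stratum, then $\overline Y\setminus Y$ is closed and invariant. Hence $Y$ consists of the points whose orbit closure is $\overline Y$. So distinct strata are disjoint and have distinct closures, and a stratum that meets $\overline Y$ is contained in $\overline Y$. Every discrete orbit is a stratum. The other strata lie in $\Xc$ and are called crowded. In a crowded stratum every orbit has infinitely many points in every non-empty relatively open set.

\begin{lem}\label{strata}
If $A$ is clopen and $x\in GA$, then $\overline{Gx}$ contains a stratum minimal for $A$.
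\end{lem}

\begin{proof}
By compactness and Zorn's lemma there is a minimal $Z$ among the closed invariant subsets of $\overline{Gx}$ that meet $A$. Then $Z\cap GA$ is the required stratum.
\end{proof}

Equality in $T$ is clopen equidecomposability of formal disjoint unions (see e.g.\ \cite{W17}). We use the following immediate consequences.
\begin{itemize}
\item (Refinement.) If $\sum a_i=\sum b_j$, there is a matrix over $T$ with row sums $a_i$ and column sums $b_j$.
\item Every decomposition $[A]=\sum a_i$ comes from a partition of $A$.
\item If $(A_i)$ and $(B_i)$ partition the same clopen set $D$ and $[A_i]=[B_i]$ for all $i$, then $gA_i=B_i$ for some $g\in G$ supported in $D$.
\item $\supp a\subset\supp b$ if and only if $a\le nb$ for some $n$.
\end{itemize}
If $G=\Homeo(X)$, homeomorphic clopen sets without $G$-fixed points have the same type. Indeed, a homeomorphism $\phi$ between them agrees with a swap near any $x$ with $\phi x\ne x$. If $\phi x=x$, apply this to $g\phi$, where $gx\neq x$.

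\begin{lem}\label{halve}
If $\supp a\subset\Xc$ and $n\ge1$, there is $s$ with $ns\le a$ and $\supp s=\supp a$.
\end{lem}

\begin{proof}
It suffices to treat $a=[A]$ and $n=2$. Cover $A$ by finitely many clopen sets $C_j\subset A$ with $g_jC_j\subset A\setminus C_j$ for some $g_j\in G$. Let $D_j$ be the set of $y\in C_j$ such that neither $y$ nor $g_jy$ lies in $\bigcup_{l<j}(D_l\cup g_lD_l)$. The sets $D_j,g_jD_j$ are disjoint, and every orbit meeting $A$ meets one of them. Take $s=\sum[D_j]$.
\end{proof}

\section{Basic properties of the space $\Psi$}

\subsection{Induced orders and patterns}

A maximal chain orders the pieces of a clopen partition according to when it first meets them, and these orders determine the chain and the topology (\cite[Section 3]{GG}). Thus a point of $\Phi(Y)$ is a coherent choice of a linear order on each finite family of disjoint non-empty compact open subsets of $Y$. Coherent means that orders restrict to subfamilies, and that a union of members takes the place of the first of them. A basic open subset of $\Psi$ prescribes the order on one such family in each of finitely many strata.

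For $c\in\Phi(Y)$, every non-empty compact open $C\subset Y$ has a \textbf{root}, a point that lies in the first piece of every partition of $C$. We say that $c$ \textbf{begins with} the distinct points $z_1,\dots,z_n$ if it orders sets by the first $z_j$ they contain, the sets containing none coming last. Such a $c$ always exists: well-order $Y$ starting with $z_1,\dots,z_n$, and compare sets by their least elements.

\begin{defn}
Let $c=(c_Y)\in\Psi$ and $\alpha=(A_1,\dots,A_k)$. Let $I_Y$ be the set of $i$ such that $Y$ is minimal for $A_i$. It is the same for all copies of $\alpha$. The \textbf{pattern} $\pat(c,\alpha)$ has one coordinate for each stratum $Y$.
\begin{itemize}
\item For crowded $Y$, it is the list of the elements of $I_Y$ in the order that $c_Y$ gives to the sets $A_i\cap Y$.
\item For discrete $Y$, it is the word obtained by listing the finite set $\bigcup_{i\in I_Y}A_i\cap Y$ in the order $c_Y$ and applying $\alpha$.
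\end{itemize}
\end{defn}

Clearly $\pat(gc,g\alpha)=\pat(c,\alpha)$. The map $\pat(\cdot,\alpha)$ is a continuous open surjection of $\Psi$ onto a product $P(\alpha)$ of finite sets, and the $Y$-th factor is a singleton exactly when $|I_Y|\le1$. Hence
\begin{equation}\label{C1}
\text{(C1) holds}\iff P(\alpha)\text{ is finite for every }\alpha.
\end{equation}

\begin{lem}\label{pattern}
Every continuous $G_\alpha$-invariant map $\varphi$ from $\Psi$ to a finite set is a function of $\pat(\cdot,\alpha)$.
\end{lem}

\begin{proof}
Let $c,c'$ have the same pattern, and choose basic neighborhoods $O,O'$ of them on which $\varphi$ is constant. We may assume that $O$ and $O'$ involve the same strata. We may also assume that in each such stratum $Y$ the two defining families cover the sets $A_i\cap Y$, $i\in I_Y$, that each member lies in one part of $\alpha$, and that the members are singletons if $Y$ is discrete.

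Fix such a $Y$, with pattern $i_1\cdots i_s$. Applying $\alpha$ to the two ordered families gives words
\[
w=w_0i_1w_1\cdots i_sw_s,\qquad w'=w_0'i_1w_1'\cdots i_sw_s'.
\]
For each letter $i$ of $w_j$ or $w_j'$, either $A_i\cap Y$ is non-compact, or $Y$ is crowded and $i\in\{i_1,\dots,i_j\}$. Put $v=w_0w_0'i_1w_1w_1'\cdots i_sw_sw_s'$ and fix an orbit in $Y$.

Choose a sequence $z$ of distinct points of this orbit with $\alpha(z)=v$, as follows. For a letter coming from $w$, take a point of the corresponding member of the first family. For an inserted letter $i$, take a point of $A_i$ lying outside all members of that family, or in a member already visited. A chain beginning with $z$ satisfies the condition that $O$ imposes on $Y$. Choose $z'$ for $O'$ in the same way, again with $\alpha(z')=v$.

By Lemma \ref{swap} some $h\in G_\alpha$ maps $z$ to $z'$ in all these strata at once. So $hO\cap O'\ne\emptyset$, and $\varphi(c)=\varphi(c')$.
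\end{proof}

\subsection{Minimality}

\begin{thm}\label{minimal}
The system $(\Psi,G)$ is minimal.
\end{thm}

\begin{proof}
We move a given $c$ into a given basic open set. Number the strata involved as $Y_1,\dots,Y_s$, so that $Y_l$ misses $\overline{Y_{l'}}$ for $l'<l$, and treat them in this order. Let $C_1<\dots<C_n$ be the order required in $Y_l$. For $i=1,\dots,n$ in turn, consider the current root $x$ of $C_i\cup\dots\cup C_n$. If $x\notin C_i$, swap it with a point of $Gx\cap C_i$. Use a swap whose support misses $\overline{Y_{l'}}$ for $l'<l$ and meets $Y_l$ only inside $C_i\cup\dots\cup C_n$. Now $C_i$ precedes $C_{i+1},\dots,C_n$, and nothing achieved earlier has been disturbed.
\end{proof}

\section{Calculation of the universal minimal space}

\subsection{Overview}

In this section we assume (C1)--(C4) and comparison, and prove that $M(G)\cong\Psi$.

The passage from colorings to $M(G)$ through symbolic systems follows \cite{GW03,GG}. The plan of first making a coloring depend only on an initial segment, and then applying the dual Ramsey theorem, is that of \cite[Section 4]{HKST}. Two further difficulties arise here. First, a relation between classes of clopen sets need not come from counting equal atoms: a non-empty set may have class zero, and two sets may have opposite classes. Lemma \ref{present} and Proposition \ref{local} deal with this. Second, the lattice of invariant open sets may be infinite, and discrete orbits may be present. This is dealt with in Theorem \ref{canonical}.

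\subsection{The monoid $T(\Xc)$}

\begin{lem}\label{finite}
Let $W$ be a clopen set containing no fixed point of $G$. Then only finitely many strata are minimal for $W$, and $W\setminus\Xc$ is finite. In particular $\Xc$ is open.
\end{lem}

\begin{proof}
Cover $W$ by finitely many clopen sets $A\subset W$, each disjoint from a translate $gA$. A stratum minimal for $W$ is minimal for one such $A$, and so for $gA$. Now apply (C1). By (C2) an accumulation point of a discrete orbit is fixed. So a discrete orbit that meets $W$ meets it in a finite set, and is minimal for $W$.
\end{proof}

The first step of the next proof uses the refinement technique of \cite{AGOP}.

\begin{prop}\label{monoid}
The monoid $T(\Xc)$ is uniquely divisible. Two of its elements are equal if they have the same support and the same class in $K(\Xc)$.
\end{prop}

\begin{proof}
\emph{Step 1. If $\supp a=\supp b=U$ and $a+c=b+c$ with $c\in T(U)$, then $a=b$.}
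Take $s$ with support $U$ and $3s\le a$. By refinement $c$ is a sum of elements below $s$. Cancelling them one at a time, we may assume $3c\le a$. Refinement gives
\begin{equation}\label{matrix}
a=d+a_1,\qquad b=d+b_1,\qquad c=a_1+c_1=b_1+c_1.
\end{equation}
For some $n$ we have $a_1\le nd+nb_1$, so $a_1=w'+w$ with $w'\le nd$ and $w\le nb_1$. Choose $v$ with $(n+1)v\le w$ and $\supp v=\supp w$. Then $v\le a_1$, and $v\le b_1$ by comparison. Remove $v$ from $a_1$ and $b_1$, and add it to $d$ and $c_1$. This preserves \eqref{matrix}, and now $\supp d=U$.

From $3c\le a\le d+c$ we get $(2j+1)c\le jd+c$ for all $j$. For large $j$ we have $c\le jd$, so $(2j+1)c\le2jd$, and $c\le d$ by comparison. Write $d=c_1+e$. Then $a=e+c=b$.

\emph{Step 2. Unique divisibility.}
Uniqueness follows from Step 1, as each $K(U)$ is torsion-free. Let $\supp a=U$ and $n\ge1$. By (C3) and Step 1 there are $p,q$ with support $U$ such that $a+nq=np$. Take $s$ with support $U$ and $2ns\le a$, and then $j$ with $q+s\le jns$. We obtain
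\[
(jn+1)(q+s)\le j(nq+2ns)\le jnp,
\]
so $q+s\le p$. Thus $p=q+z$ with $\supp z=U$, and $a=nz$ by Step 1.

\emph{Step 3.}
Let $\supp a=\supp b=U$ and $a+c=b+c$ with $c\in T(\Xc)$. Dividing by a large integer, we may assume $a+b+2c\le[X]$. Choose disjoint clopen sets $A,B,C,C'$ of types $a,b,c,c$. Some $g\in G$ maps $A\cup C$ onto $B\cup C$ and $B\cup C'$ onto $A\cup C'$. By (C4), applied to $A\cup C$, the classes of $a$ and $b$ agree in $K(U)$. Step 1 gives $a=b$.
\end{proof}

We may therefore multiply elements of $T(\Xc)$ by non-negative rationals. For the rest of this section ``class'' means class in the $\Q$-vector space $K(\Xc)$. A \textbf{relation} for a column $x=(x_1,\dots,x_m)$ over $T(\Xc)$ is a row $v\in\Q^m$ giving a linear dependence among the classes of the $x_j$.

\begin{lem}\label{present}
Let $x\in T(\Xc)^m$. For arbitrarily small rational $\varepsilon>0$ there are a column $E$ over $T(\Xc)$ and non-negative rational matrices $P,Q$ such that
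\[
x=PE=QE,\qquad v(P-\varepsilon Q)=0\quad\text{for every relation $v$ for $x$.}
\]
\end{lem}

\begin{proof}
First consider one relation $v$ and any rational $\varepsilon\in(0,1)$. Let $I_\pm=\{j:\pm v_j>0\}$ and $y_j=|v_j|x_j$. By Proposition \ref{monoid},
\[
\sum_{I_+}y_j+\sum_{I_-}\varepsilon y_j=\sum_{I_+}\varepsilon y_j+\sum_{I_-}y_j.
\]
Take a refinement matrix, with the terms on the left as row sums and those on the right as column sums. Let $E$ list its entries, together with the $x_j$ for which $v_j=0$. Let $r_j$ and $s_j$ be the indicator vectors, in this list, of the $j$-th row and the $j$-th column. Define the rows $p_j,q_j$ of $P,Q$ by
\[
(|v_j|p_j,\ \varepsilon|v_j|q_j)=
\begin{cases}(r_j,s_j),&j\in I_+,\\ (s_j,r_j),&j\in I_-.\end{cases}
\]
If $v_j=0$, let $p_j=q_j$ select $x_j$. Then $x=PE=QE$ and $v(P-\varepsilon Q)=\sum_j(r_j-s_j)=0$.

Now suppose that $E,P,Q,\varepsilon$ work for some relations, and let $v$ be another one. Then $v(P-\varepsilon Q)$ is a relation for $E$. Apply the first part to it, obtaining $E=P'E'=Q'E'$. The matrix
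\[
\frac{(P-\varepsilon Q)(P'-\varepsilon Q')}{1+\varepsilon^2}
=\frac{PP'+\varepsilon^2QQ'}{1+\varepsilon^2}-\frac{2\varepsilon}{1+\varepsilon^2}\cdot\frac{PQ'+QP'}2
\]
is annihilated by $v$ and by the earlier relations. Both matrices on the right are non-negative and send $E'$ to $x$. So one more relation is accommodated at the cost of at most doubling $\varepsilon$. Run through a basis of the space of relations.
\end{proof}

\subsection{The Ramsey theorems}

We use the following four results.

\begin{itemize}
\item[(HJ)] (\cite{HJ}) For a finite non-empty set $\Omega$ and $r\ge1$ there is $N$ such that every $r$-coloring of $\Omega^N$ has a monochromatic line. A line is the set of words $\omega[\tau]$, $\tau\in\Omega$, obtained by substituting $\tau$ in all variable positions of a word $\omega$ that has at least one such position.

\item[(HJD)] (\cite[Theorem 1]{HKST}) Let a finite group $\Gamma$ act on a finite non-empty set $\A$, let $\theta\in(0,1)$ be rational, and let $r\ge1$. There is $L$ such that for every $r$-coloring of $\A^L$ there are $J\subset[L]$ with $|J|=\theta L$, elements $\gamma_\nu\in\Gamma$ for $\nu\in J$, and letters $\xi_\nu\in\A$ for $\nu\notin J$, with the following property. The color of the word having $\gamma_\nu\xi$ at $\nu\in J$ and $\xi_\nu$ at $\nu\notin J$ depends only on the $\Gamma$-orbit of $\xi\in\A$.

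\item[(DR)] For $k,m,r$ and all large $n$, every $r$-coloring of $[k]^n$ admits a rigid surjection $w:[n]\to[m]$ such that the color of $u\circ w$, for $u\in[k]^m$, depends only on the list of letters of $u$ in order of first appearance. Rigid means that the values $1,\dots,m$ first appear in this order.

\item[(R)] For $k,m,r$, a letter $i\in[k]$ and all large $n$, every $r$-coloring of $[k]^n$ admits an $m$-element set of positions with the following property. The color of the word having $u\in[k]^m$ in these positions and $i$ elsewhere depends only on the word obtained by deleting all letters $i$ from $u$.
\end{itemize}

Statement (DR) is the dual Ramsey theorem \cite[Corollary 10]{GR}, applied successively to partitions into $1,\dots,k$ blocks. Each partition is colored by the colors of all its labelings. Statement (R) follows in the same way from Ramsey's theorem. By the usual product argument, finitely many instances of (DR) and (R) can be applied simultaneously to a coloring of a product $\prod_l[k]^{n_l}$, for suitable $n_l$.

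\subsection{Colorings of clopen partitions}

In the next proof we prepare in advance for every possible number of variable positions of a Hales--Jewett line, in the spirit of \cite{OAI}. An extrapolation resembling our vectors $b_j$ is used, for a different purpose, in \cite[Lemma 3.1]{M26}.

\begin{prop}\label{local}
Let $C_1,\dots,C_k,B_1,\dots,B_m$ be disjoint clopen sets with union $D\subset\Xc$. Let $\Omega$ be a non-empty set of maps $\tau:[m]\to[k]$ such that
\begin{enumerate}
\item $B_j\subset GC_{\tau(j)}$ for all $j$ and all $\tau\in\Omega$;
\item for each $i$, the class $a_i$ of $\bigcup_{\tau(j)=i}B_j$ does not depend on $\tau\in\Omega$.
\end{enumerate}
Then for every finite coloring of the continuous maps $D\to[k]$ there is $h\in G$, supported in $D$, such that the partitions
$\big(h(C_i\cup\bigcup_{\tau(j)=i}B_j)\big)_{i\le k}$, $\tau\in\Omega$, all have the same color.
\end{prop}

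\begin{proof}
Put $x_j=[B_j]$. For any family $(y_j)$ write $y(\tau,i)=\sum_{\tau(j)=i}y_j$. Fix $\tau_0\in\Omega$. By (1) there is a rational $\delta\in(0,\frac12]$ with $8\delta\,x(\tau_0,i)\le[C_i]$ for all $i$. Let $N$ be given by (HJ) for $\Omega$ and the number of colors.

\emph{Step 1. Counting vectors.}
Apply Lemma \ref{present} with $\varepsilon\le\delta/N$. It gives $E=(e_l)$ and rows $p_j,q_j$. Put
\[
b_j=\frac{p_j-\varepsilon q_j}{1-\varepsilon},\qquad
u_j(t)=(1-t)b_j+tq_j=\frac{1-t}{1-\varepsilon}\,p_j+\frac{t-\varepsilon}{1-\varepsilon}\,q_j.
\]
By (2), the vector $b(i):=b(\tau,i)$ does not depend on $\tau$. It may have negative entries. However, $u_j(t)\ge0$ and $u_j(t)E=x_j$ for all rational $t\in[\varepsilon,1]$. For $\omega\in\Omega^N$ define
\[
n_i(\omega)=2\delta\,p(\tau_0,i)+(1-\delta)b(i)+\frac\delta N\sum_{\nu\le N}q(\omega_\nu,i).
\]
Consider a line with $\ell$ variable positions, and let $t=\ell\delta/N\in[\varepsilon,\delta]$. On this line
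\begin{equation}\label{line}
n_i(\omega[\tau])=n_i'+\sum_{\tau(j)=i}u_j(t),
\end{equation}
where
\[
n_i'=2\delta\,p(\tau_0,i)-(\delta-t)b(i)+\frac\delta N\sum_{\nu\text{ constant}}q(\omega_\nu,i).
\]
Since $b(i)\le2p(\tau_0,i)$, we have $n_i'\ge0$. Every word lies on a line, so all $n_i(\omega)\ge0$.

The classes of $n_i'E$ and $n_i(\omega)E$ are $2\delta a_i$ and $(1+2\delta)a_i$. By (1), their supports lie in $GC_i$. The sum $n=\sum_in_i(\omega)=\sum_j(2\delta p_j+u_j(\delta))$ does not depend on $\omega$, and $nE=(1+2\delta)\sum_jx_j$. Dividing $E$ by a suitable integer and multiplying $P,Q$ by it, we may assume that the finitely many vectors in \eqref{line}, for all lines, are integral.

\emph{Step 2. Making the color depend only on counts.}
Let $\Lambda$ be a set of tokens, the number of tokens of kind $l$ being the $l$-th entry of $n$. Let $\Gamma$ be the group of permutations of $\Lambda$ that preserve kinds. Let $\A$ be the set of maps $\xi:\Lambda\to[k]$ such that, for some $\omega\in\Omega^N$, each fiber $\xi^{-1}(i)$ has count vector $n_i(\omega)$. Maps with the same count vectors lie in one $\Gamma$-orbit. Take $L$ from (HJD) with $\theta=1/(1+\delta)$.

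Let $\eta=(1+\delta)(1+2\delta)-1\le4\delta$. Split $C_i=C_i^0\sqcup C_i^1$ so that $[C_i^1]=\eta\,x(\tau_0,i)$ and $GC_i^0=GC_i$. The set $\bigcup_iC_i^1\cup\bigcup_jB_j$ has type $(1+\delta)nE$. We can therefore partition it into clopen sets $W_{\nu,\lambda}$, $\nu\in[L]$, $\lambda\in\Lambda$, where $[W_{\nu,\lambda}]=e_l/(\theta L)$ for $\lambda$ of kind $l$.

A word $(\xi_\nu)\in\A^L$ determines a partition of $D$: put $C_i^0$ in part $i$ and $W_{\nu,\lambda}$ in part $\xi_\nu(\lambda)$. This colors $\A^L$. Let $J,\gamma_\nu,\xi_\nu$ be given by (HJD), and set
\[
W_\lambda=\bigcup_{\nu\in J}W_{\nu,\gamma_\nu\lambda},\qquad
C_i^2=\bigcup\{W_{\nu,\lambda}:\nu\notin J,\ \xi_\nu(\lambda)=i\}.
\]
Then $[W_\lambda]=e_l$ for $\lambda$ of kind $l$. The set $C_i^2$ lies in $GC_i$ and has class $\delta(1+2\delta)a_i$. For $\xi\in\A$, the color of the partition
\[
\Big(C_i^0\cup C_i^2\cup\bigcup_{\xi(\lambda)=i}W_\lambda\Big)_{i\le k}
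\]
depends only on the count vectors of $\xi$.

\emph{Step 3. A monochromatic line.}
Color $\omega\in\Omega^N$ by the color attached to the count vectors $(n_i(\omega))_i$, and take a monochromatic line. Using \eqref{line}, divide the tokens into groups with count vectors $n_i'$, $i\le k$, and $u_j(t)$, $j\le m$. Let $B_j'$ be the union of the $W_\lambda$ in the group of $u_j(t)$. Let $C_i'$ be the union of $C_i^0$, $C_i^2$ and the $W_\lambda$ in the group of $n_i'$. The partitions $(C_i'\cup\bigcup_{\tau(j)=i}B_j')_i$, $\tau\in\Omega$, all have the same color.

We have $[B_j']=x_j$. Also $GC_i'=GC_i$, and $C_i'\setminus C_i^0$ has class $(\delta(1+2\delta)+2\delta)a_i=\eta a_i$, which is the class of $C_i^1$. By Proposition \ref{monoid}, $[C_i']=[C_i]$. So some $h\in G$ supported in $D$ maps each $B_j$ to $B_j'$ and each $C_i$ to $C_i'$.
\end{proof}

\begin{thm}\label{canonical}
Let $c\in\Psi$, let $f$ be a finite coloring of $G\alpha$, and let $F\subset G\alpha$ be finite and non-empty. There is $g\in G$ such that, for $\alpha'\in F$, the color $f(g\alpha')$ depends only on $\pat(c,\alpha')$.
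\end{thm}

\begin{proof}
Let $\beta$ be the common refinement of $F$, and regard the members of $F$ as maps $\beta\to[k]$. Let $V$ be the union of the pieces on which these maps do not all agree. It contains no fixed point. By Lemma \ref{finite}, the set $\Y$ of strata that are minimal for some piece inside $V$ is finite, and it includes all discrete orbits meeting $V$. For $Y\in\Y$ let $\beta_Y$ be the set of pieces meeting $Y$.

\emph{Step 1. Ordering $\beta_Y$ for crowded $Y\in\Y$.}
Define strata $Y_1,Y_2,\ldots\subset\overline Y$ recursively. Let $J_l$ be the set of $i$ such that $A_i$ meets $Y$ and misses $Y_1,\dots,Y_{l-1}$. While $J_l\ne\emptyset$, use Lemma \ref{strata} to choose $Y_l\subset\overline Y$ minimal for $\bigcup_{i\in J_l}A_i$. The sets $J_l$ decrease strictly, so the process stops.

List first the pieces for which $Y_1$ is minimal, in the order given by $c_{Y_1}$. Then list the remaining pieces for which $Y_2$ is minimal, in the order given by $c_{Y_2}$, and so on. List the rest of $\beta_Y$ last. If $i\in J_l\setminus J_{l+1}$ and $\alpha'\in F$, then $Y_l$ is minimal for $A_i'$. No piece of $A_i'$ is listed before stage $l$, and all its pieces meeting $Y_l$ are listed at stage $l$. Hence the order of first appearance of the letters in $\alpha'|\beta_Y$ is determined by $\pat(c,\alpha')$.

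\emph{Step 2. Placements.}
For each $Y\in\Y$ we choose a finite linearly ordered set $S_Y\subset Y$, and put $S=\bigcup S_Y$. A \textbf{placement} is a map $w:S\to\beta$ of the following form.
\begin{itemize}
\item If $Y$ is crowded, $w|S_Y$ is a rigid surjection onto $\beta_Y$.
\item If $Y$ is finite, then $S_Y=Y$, and $w$ sends each point to its own piece.
\item If $Y$ is infinite and discrete, its accumulation point lies in a piece $B_Y$ outside $V$, and $Y\setminus B_Y$ is finite. We require $S_Y\supset Y\setminus B_Y$. A subset of $S_Y$ is matched increasingly with $Y\setminus B_Y$, the latter ordered by $c_Y$. The map $w$ sends each matched point to the piece of its partner, and all other points of $S_Y$ to $B_Y$.
\end{itemize}
Apply the product form of (DR) and (R), the deleted letter in (R) being the common value of the members of $F$ on $B_Y$. By Step 1, the sets $S_Y$ can be chosen so that:
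\begin{itemize}
\item[$(*)$] for every coloring $f^\flat$ of $[k]^S$ with the colors of $f$, there is a placement $w$ such that $f^\flat(\alpha'\circ w)$, for $\alpha'\in F$, depends only on $\pat(c,\alpha')$.
\end{itemize}

\emph{Step 3. Making the color depend only on a trace.}
For each piece $B$ outside $V$ and each stratum $Y\notin\Y$ minimal for $B$, select one point of $Y\cap B$. Let $S'$ be the set of these points, and put
\[
Z=(X\setminus\Xc)\cup S\cup S'.
\]
By Lemma \ref{finite}, $Z$ meets each clopen set without fixed points in a finite set. So $Z$ and $Z\setminus S$ are closed. Moreover $Z\setminus S$ misses $V$. Let $H$ be the pointwise stabilizer of $Z$ in $G$. Call a copy $\alpha'$ \textbf{anchored} if, for each $i$, the set $A_i'\cap Z$ meets every stratum minimal for $A_i$.

Let $F'$ be a finite non-empty set of anchored copies with the same restriction to $Z$. We claim that any finite coloring of $G\alpha$ is constant on $hF'$ for some $h\in H$. Let $R_i$ be the intersection of the $i$-th parts of the members of $F'$, and let $B_1,\dots,B_m$ be the other pieces of their common refinement. The $B_j$ miss $Z$, and so lie in $\Xc$. Identify $F'$ with a set $\Omega$ of maps $[m]\to[k]$. By Lemma \ref{strata}, an orbit meeting $A_i$ has a point of $R_i$ in its closure, and so meets $R_i$. If the orbit is crowded, it meets the open set $R_i\setminus Z$. By compactness there are clopen sets $C_i\subset R_i\setminus Z$ satisfying hypothesis (1) of Proposition \ref{local}. Hypothesis (2) is (C4) for $U=\Xc$. Color a partition of $D$ by adjoining $R_i\setminus C_i$ to its $i$-th part, using an arbitrary color if the result is not a copy of $\alpha$. The proposition proves the claim.

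Fix the restriction to $Z$ of an anchored copy. The colorings that are constant on the copies with this restriction form a closed $H$-invariant set. By the claim and compactness, this set meets every $H$-orbit closure, so it contains every minimal $H$-subsystem. Choose $f^*$ in a minimal $H$-subsystem of $\overline{Hf}$. On anchored copies, $f^*$ depends only on the restriction to $Z$. In particular there is a coloring $f^\flat$ of $[k]^S$ such that $f^*(\alpha'')=f^\flat(\alpha''|S)$ for every anchored $\alpha''$ that agrees with the members of $F$ on $Z\setminus S$.

\emph{Step 4. Realizing a placement.}
Take $w$ from $(*)$. There is an injection $\pi:S\to X$ with $\pi s\in Gs\cap w(s)$ for all $s$, and with $\pi S_Y=S_Y$ for discrete $Y$. The set $S\cup\pi S$ misses $Z\setminus S$. By Lemma \ref{swap} there is $g\in G$, fixing $Z\setminus S$ pointwise, with $g^{-1}|S=\pi$.

For $\alpha'\in F$, the copy $g\alpha'$ equals $\alpha'\circ w$ on $S$ and $\alpha'$ on $Z\setminus S$. It is anchored. Indeed, a stratum $Y$ minimal for $A_i$ is minimal for some piece $B\subset A_i'$. If $Y\in\Y$, then $B\in w(S_Y)$. Otherwise $B$ lies outside $V$, and $S'$ meets $Y\cap B$.

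Hence $f^*(g\alpha')=f^\flat(\alpha'\circ w)$ depends only on $\pat(c,\alpha')$. On the finite set $gF$, the coloring $f^*$ agrees with $hf$ for some $h\in H$. The element $h^{-1}g$ is as required.
\end{proof}

\subsection{Minimal symbolic systems}

\begin{thm}\label{symbolic}
For every subsystem $\Sigma$ of $[r]^{G\alpha}$, the set of $G$-maps $\Psi\to\Sigma$ is finite and non-empty.
\end{thm}

\begin{proof}
By \eqref{C1} there are finitely many functions $\vartheta:P(\alpha)\to[r]$. Each defines a $G$-map $\sigma_\vartheta:\Psi\to[r]^{G\alpha}$ by $\sigma_\vartheta(c)(\alpha')=\vartheta(\pat(c,\alpha'))$. Any $G$-map $\sigma$ is determined by the $G_\alpha$-invariant function $c\mapsto\sigma(c)(\alpha)$, so it has this form by Lemma \ref{pattern}.

Fix $c\in\Psi$ and $f\in\Sigma$. By Theorem \ref{canonical}, on each finite $F\subset G\alpha$ some translate of $f$ agrees with some $\sigma_\vartheta(c)$. One $\vartheta$ works for cofinally many $F$. Then $\sigma_\vartheta(c)\in\Sigma$, and $\sigma_\vartheta(\Psi)\subset\Sigma$ by Theorem \ref{minimal}.
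\end{proof}

\subsection{Identification of $M(G)$}

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(i)} in Theorem \ref{main}, under comparison]
Since $G$ has a base of open subgroups at the identity, $M(G)$ is zero-dimensional (\cite[Proposition 3.4]{P98}). Let $\mathcal P$ be a finite clopen partition of $M(G)$. Its pieces are fixed by some $G_\alpha$. Sending a point $m$ to the coloring $g\alpha\mapsto\mathcal P(g^{-1}m)$ maps $M(G)$ onto a subsystem $\Sigma_{\mathcal P}$ of $\mathcal P^{G\alpha}$, and $M(G)=\varprojlim\Sigma_{\mathcal P}$. By Theorem \ref{symbolic}, the sets of $G$-maps $\Psi\to\Sigma_{\mathcal P}$ form an inverse system of non-empty finite sets. A point of its limit is a $G$-map $\Psi\to M(G)$. So the minimal $G$-space $\Psi$ is universal.
\end{proof}

\section{Necessity of the conditions}

In this section $G$ is an arbitrary full group. Comparison is not assumed.

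\subsection{Finiteness of Ramsey degrees}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}]
Assume $M(G)\cong\Psi$. We first show that $P(\alpha)$ is finite. If not, there is a continuous open $G_\alpha$-invariant surjection $\rho:\Psi\to\{0,1\}^{\mathbb N}$. For $\rho(c)\ne0$, let $e(c)$ be the parity of the position of the first $1$ in $\rho(c)$. Consider the pairs $(c,f)\in\Psi\times\{0,1\}^{G\alpha}$ such that $f(g\alpha)=e(g^{-1}c)$ whenever the right side is defined. They form a $G$-space, so $\Psi$ maps into it. The first coordinate of this map is an automorphism of $\Psi$, and we may assume that the map is $c\mapsto(c,f_c)$. Then $c\mapsto f_c(\alpha)$ is a continuous extension of $e$. This is impossible: as $\rho$ is open, $e$ takes both values in every neighborhood of a point of $\rho^{-1}(0)$.

Now let $f$ be a finite coloring of $G\alpha$ and let $\sigma:\Psi\to\overline{Gf}$ be a $G$-map. By Lemma \ref{pattern}, each coloring $\sigma(c)$ takes at most $|P(\alpha)|$ values. On any finite set it agrees with a translate of $f$. So $d(\alpha)\le|P(\alpha)|$.
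\end{proof}

For the rest of the section we assume (ii) and prove (C1)--(C4).

\subsection{Strata and discrete orbits}

Condition (C1) follows from \eqref{C1}, Theorem \ref{minimal}, and Lemma \ref{degree} applied to $\pat(\cdot,\alpha)$.

\begin{lem}
Condition \textup{(C2)} holds.
\end{lem}

\begin{proof}
Suppose that a discrete orbit $Y$ has two accumulation points. Choose $\alpha=(A_1,A_2,A_3)$ with $A_1\cap Y$ and $A_2\cap Y$ infinite and $A_3\cap Y=\{y_0\}$. Fix $n$ and a linear order on $Y$. For $y\in Y$, choose a finitely additive $\Z/(n+1)$-valued measure $\nu_y$ on the clopen sets such that $\nu_y(A)$ counts the points of $A\cap Y$ below $y$ whenever $A\cap Y$ is finite. An ultrafilter limit of counts in finite subsets of $Y$ will do. Color a copy $\alpha'$ by $\nu_y(A_1')$, where $A_3'\cap Y=\{y\}$.

Take a small clopen neighborhood of $y_0$ in $A_3$, together with $n$ disjoint translates of it in each of $A_1$ and $A_2$. Let $F$ be the set of copies of $\alpha$ obtained by permuting these $2n+1$ sets. For any $g$, order their $g$-images by the single points of $Y$ they contain. Put the middle one in the third part. Put $j$ of the lower ones and $n-j$ of the upper ones in the first part. As $j$ runs over $0,\dots,n$, this gives members of $gF$ of $n+1$ different colors. So $d(\alpha)=\infty$.
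\end{proof}

\subsection{The groups $K(U)$}

The coloring in the next proof generalizes the count of increasing triples modulo $3$ in \cite[Observation 13]{HKST}.

\begin{lem}\label{divisible}
$K(U)$ is divisible for every invariant open $U\subset\Xc$.
\end{lem}

\begin{proof}
Otherwise there are a prime $p$ and a non-zero invariant measure $\chi:K(U)\to\Z/p$. By compactness there is $x\in U$ all of whose neighborhoods contain clopen sets with $\chi\ne0$. Choose $\alpha=(A_0,\dots,A_p)$ so that $A_1,\dots,A_p\subset U$ and every part meets $Gx$. Let $N>1$ be a power of $p$.

For an ordered clopen partition $(W_1,\dots,W_n)$ of $X$, choose integers $n_i$ congruent to $\chi(W_i)$ for the pieces inside $U$. For disjoint $C_1,\dots,C_p\subset U$ that are unions of pieces, put
\[
\kappa(C_1,\dots,C_{p-1};C_p)=\sum n_{i_1}\cdots n_{i_p}\in\Z/N.
\]
The sum is over the tuples with $W_{i_l}\subset C_l$ for all $l$ in which $i_p$ is the largest index. Take a limit along an ultrafilter that contains, for each partition, the set of its refinements. This defines $\kappa$ on all tuples of disjoint compact open subsets of $U$. It is additive in each variable and symmetric in the first $p-1$, and
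\begin{equation}\label{shuffle}
\sum_{l=1}^p\kappa\big((C_j)_{j\ne l};C_l\big)\equiv\prod_{l=1}^p\chi(C_l)\pmod p.
\end{equation}
Color a copy $\alpha'$ by $\kappa(A_1',\dots,A_{p-1}';A_p')$.

Let $m$ be large in terms of $N$ and $p$. Choose $C$ near $x$ with $\chi(C)\ne0$, together with $m$ disjoint translates of $C$ in each part of $\alpha$. Let $F$ be the set of copies obtained by permuting these $(p+1)m$ sets, and let $g\in G$. By Ramsey's theorem, among their $g$-images there is a sequence
\[
Z_1,\dots,Z_N,\quad L_1,\dots,L_{p-1},\quad M_1,\dots,M_N,\quad R_1,\dots,R_{p-1}
\]
on which $\kappa$ depends only on the number $e$ of the first $p-1$ arguments that precede the last argument. Call this value $\kappa_e$. By \eqref{shuffle},
\[
\Delta:=\sum_{e=0}^{p-1}(-1)^e\binom{p-1}e\kappa_e\equiv\sum_{e=0}^{p-1}\kappa_e\equiv\chi(C)^p\pmod p,
\]
so $\Delta$ is a unit of $\Z/N$.

For $0\le s<N$ and $I\subset[p-1]$, form a member of $gF$ as follows. Part $l\in[p-1]$ receives $L_l$ if $l\in I$, and $R_l$ otherwise. Part $p$ receives $M_1,\dots,M_s,Z_{s+1},\dots,Z_N$. Part $0$ receives the rest of the sequence. The sets outside the sequence are distributed in one fixed way, so that each part receives $m$ sets in all.

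Sum the colors over $I$ with signs $(-1)^{|I|}$. By additivity the result is $\mathrm{const}+s\Delta$, since each $M_j$ contributes $\Delta$ and each $Z_j$ contributes $0$. These $N$ sums are distinct. So if $gF$ receives $t$ colors, then $t^{2^{p-1}}\ge N$. As $N$ is arbitrarily large, $d(\alpha)=\infty$.
\end{proof}

Let $\TT=\R/\Z$.

\begin{lem}
$K(U)$ is torsion-free for every invariant open $U\subset\Xc$.
\end{lem}

\begin{proof}
A relation in $K(U)$ involves finitely many clopen sets, so we may assume that $U$ is the support of a non-empty clopen set. By Lemma \ref{halve} there is a clopen $A\subset U$ such that every orbit in $U$ meets both $A$ and $X\setminus A$, necessarily in infinite sets. Let $t$ be the Ramsey degree of $(A,X\setminus A)$. We show that $t!$ annihilates the torsion subgroup of $K(U)$. That subgroup is divisible by Lemma \ref{divisible}, so it is then trivial.

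Let $nz=0$ with $n\geq1$, and let $\chi:K(U)\to\TT$ be a character. Consider the $\TT$-valued measures $\nu$ on the compact open subsets of $U$ with $n\nu=\chi$. They exist, since $C_c(U,\Z)$ is torsion-free and $\TT$ is divisible, and they form a $G$-space. By Lemma \ref{degree}, one such $\nu$ takes at most $t$ values on the translates of $A$. Put $\mu=t!\,\nu$.

Call a pair $(x,y)$ of distinct points of $U$ \emph{bad} if, for some $g$ with $gx=y$, every neighborhood of $x$ contains a clopen $C$ with $\mu(gC)\ne\mu(C)$. Suppose there are $t$ pairwise disjoint bad pairs $(x_j,y_j)$. By Lemma \ref{swap}, some translate $A'$ of $A$ contains all $x_j$ and no $y_j$. Choose small witnesses $C_j\subset A'$, with $g_jC_j$ outside $A'$ and all these sets disjoint. Each $\delta_j=\nu(g_jC_j)-\nu(C_j)$ has order greater than $t$. Swaps give translates of $A$ of measure $\nu(A')+\sum_{j\in I}\delta_j$ for every $I\subset[t]$. A non-empty set of at most $t$ elements is not invariant under adding $\delta_j$. So there are at least $t+1$ such sums, a contradiction.

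Hence some finite set $S$ meets every bad pair. We claim that $\mu(gC)=\mu(C)$ whenever $C$ and $gC$ miss $S$. By compactness it suffices to check this for small sets near each $x\in C$. If $gx\ne x$, it holds because $(x,gx)$ is not bad. If $gx=x$, pass through another point of $Gx\setminus S$.

Every compact open $C\subset U$ splits into clopen sets $C_j$ that have translates $g_jC_j$ missing $S$. By the claim, $\mu'(C)=\sum\mu(g_jC_j)$ is a well-defined invariant measure, and $n\mu'=t!\,\chi$. Thus $\chi(t!\,z)=\mu'(nz)=0$. Characters separate points, so $t!\,z=0$.
\end{proof}

\begin{lem}
Condition \textup{(C4)} holds.
\end{lem}

\begin{proof}
Suppose that the classes of $gA\setminus A$ and $A\setminus gA$ differ by $z\ne0$ in $K(U)$. By the preceding lemma there is a character $\chi$ with $\chi(z)$ of infinite order. The $\TT$-valued measures $\nu$ on all clopen subsets of $X$ that extend $\chi$ form a $G$-space. Each of them satisfies $\nu(g^jA)=\nu(A)+j\chi(z)$ for all $j$. This contradicts Lemma \ref{degree} for the partition $(A,X\setminus A)$.
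\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Applications}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{chains}]
The root map makes $X$ a factor of $\Phi(X)$. So $M(G)\cong\Phi(X)$ implies that $X$ is minimal. If $X$ is minimal and infinite, then $X$ is the only stratum, $\Xc=X$ and $\Psi=\Phi(X)$. Conditions (C1), (C2) and (C4) are then automatic, and Theorem \ref{main} applies.

If $T$ is uniquely divisible, then so is $K(X)$. Comparison holds as well, because $(n+1)a+c=nb$ gives $b=a+(a+c)/n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
The set $I$ of isolated points is empty or a single discrete orbit. So necessity follows from Zucker's theorem and (C2).

Conversely, let $I$ have at most one accumulation point, and put $U=X\setminus\overline I$. Every non-empty compact open subset of $U$ is a Cantor set. Hence $U=\Xc$ is empty or a single orbit, and $T(U)$ has at most one non-zero element. There are at most three strata. So comparison and (C1)--(C4) hold, and $M(G)\cong\Psi$ is metrizable.
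\end{proof}

\subsection{Two spaces which are not h-homogeneous}

We use Sierpi\'nski's technique of killing maps. Van Douwen \cite{vD} used it to construct a compact space with a measure preserved by all homeomorphisms (see also \cite{vM}). Let $\Gamma=\Q/\Z\subset\TT$, and let $\lambda$ be Lebesgue measure.

\begin{lem}\label{kill}
There is a set $D\subset\TT$ with $\Gamma\subset D=D+\Gamma$ such that:
\begin{enumerate}
\item $D$ generates a non-trivial free abelian subgroup of $\TT/\Gamma=\R/\Q$;
\item if a countable-to-one Borel map $f:\TT\to\TT$ sends all but countably many points of $D$ into $D$, then $f(x)-x\in\Gamma$ for all but countably many $x\in\TT$;
\item $D$ contains no uncountable Borel set.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the countable-to-one Borel maps $f$ for which $N_f=\{x:f(x)-x\notin\Gamma\}$ is uncountable, and hence of size $\mathfrak c$. Enumerate them as $f_\xi$, $\xi<\mathfrak c$, listing each $\mathfrak c$ times. Choose $x_\xi\in N_{f_\xi}$ so that, in $\R/\Q$, neither $x_\xi$ nor $f_\xi(x_\xi)$ lies in the rational span of the points $x_\eta,f_\eta(x_\eta)$, $\eta<\xi$. Fewer than $\mathfrak c$ choices are excluded. Put $D=\Gamma\cup\bigcup_\xi(x_\xi+\Gamma)$.

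The $x_\xi$ are independent, which gives (1). No $f_\xi(x_\xi)$ lies in $D$, which gives (2) and shows that $\TT\setminus D$ is uncountable. If (3) failed, there would be a Borel injection of $\TT$ into $D$, and (2) would make $\TT\setminus D$ countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Let $\mathcal B_1$ be the Boolean algebra of regular open subsets of $\TT$ whose boundary is a countable subset of $D$. Let $\mathcal B_2$ be the subalgebra of those with finite boundary. Let $X_i$ be the Stone space of $\mathcal B_i$, and let $\pi:X_i\to\TT$ be the natural map. The rational rotations already act minimally on $X_i$. The fiber $\pi^{-1}(x)$ is a singleton exactly when $x\notin D$. In $X_2$ all fibers have at most two points.

In $X_1$ the points over $\TT\setminus D$ have countable character, and the points over $D$ do not. Indeed, suppose that $V_1\supset V_2\supset\cdots$ in $\mathcal B_1$ formed a base at a point over $x\in D$. Choose rational arcs $J_n\subset V_n$ converging to $x$, whose closures are disjoint and miss $x$. The union of the $J_{2n}$ belongs to $\mathcal B_1$ and splits every $V_n$, which is absurd.

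\emph{Every $g\in\Homeo(X_i)$ preserves $\lambda$.}
A clopen set splits only countably many fibers. The map $\pi g$ is a uniform limit of locally constant maps, so it is constant on $\pi^{-1}(x)$ for all $x$ outside a countable set. Call its value $f(x)$, and put $f(x)=x$ on the exceptional set. The restriction of $f$ to the complement of that set is continuous, so $f$ is Borel. It maps $D$ into $D$, because $g$ is injective.

The map $f$ is countable-to-one. This is clear for $X_2$, and over points $y\notin D$. For $X_1$ and $y\in D$, the preceding paragraph gives $f^{-1}(y)\subset D$, and Lemma \ref{kill}(3) applies.

The map associated with $g^{-1}$ therefore inverts $f$ off a countable set. By Lemma \ref{kill}(2), off a countable set $f$ is injective and is given by countably many rotations on Borel pieces. It maps $V\in\mathcal B_i$ into $gV$ up to a countable set, so $\lambda(V)\le\lambda(gV)$. By symmetry equality holds. Homeomorphic clopen sets have the same type, hence the same measure. So $X_i$ is not h-homogeneous.

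\emph{The space $X_2$.}
The measure $\lambda$, taken modulo $\Q$, maps $K(X_2)$ onto the free abelian group of Lemma \ref{kill}(1). So $K(X_2)$ is not divisible, and $M(\Homeo(X_2))\not\cong\Phi(X_2)$ by Corollary \ref{chains}.

\emph{The space $X_1$.}
Every non-empty $V\in\mathcal B_1$ is a disjoint union of infinitely many half-open rational arcs $I_n$. Let $V'\in\mathcal B_1$ have the same measure, with arcs $I_n'$. Subdividing both sequences at all partial sums of the lengths, we may assume that $I_n$ and $I_n'$ have the same length. The set $\overline V\setminus\bigcup_n\operatorname{int}I_n$ is a countable subset of $D$, and likewise for $V'$. Hence the rotations $I_n\to I_n'$ induce an isomorphism between the relative algebras of $V$ and $V'$, and $[V]=[V']$.

Taking suitable rational initial subarcs of the $I_n$, we find below $V$ an element of $\mathcal B_1$ of any prescribed smaller measure. So two finite sums of equal total measure can be cut into matching pieces, and $\lambda:T\to[0,\infty)$ is an isomorphism. Thus $T$ is uniquely divisible, and $M(\Homeo(X_1))\cong\Phi(X_1)$ by Corollary \ref{chains}.
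\end{proof}

\end{document}
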